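\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\gM}{\mathfrak M}
\newcommand{\rhobar}{\overline\rho}
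\newcommand{\rbar}{\overline r}
\newcommand{\ab}{{\bar\alpha}}
\newcommand{\vt}{\vartheta}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Breuil's lattice conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, under the original hypotheses, of two theorems of
Emerton, Gee and Savitt. The first is Breuil's conjecture on the lattices that
the cohomology of a Shimura curve induces in tame types, principal series or
cuspidal. The second is Demb\'el\'e's multiplicity one conjecture at Iwahori
level. The main point is that the operator $U_p$ supplies equations for the
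support of the patched module of a Serre weight. This removes the need for the
geometric Breuil--M\'ezard conjecture, Fontaine--Laffaille theory and base
change. Multiplicity one then follows from the same calculation and Nakayama's
lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The conjectures of Breuil and Demb\'el\'e}
Let $K/\Q_p$ be a finite unramified extension. If there is a $p$-adic Langlands
correspondence for $\GL_2(K)$, then a Hecke eigenspace in the integral
cohomology of a tower of Shimura curves should depend, as a representation of
$\GL_2(K)$, only on a representation of the local Galois group $G_K$. Breuil
\cite{Br14} proposed a test of this expectation at finite level. Suppose that
the eigenspace contains a tame type, that is, a representation of $\GL_2$ of the
residue field of $K$. Integral cohomology then singles out one of the many
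stable lattices in the type. For principal series types, Breuil conjectured a
formula for this lattice in terms of the Dieudonn\'e module of the local Galois
representation. In an appendix to the same paper, Demb\'el\'e conjectured a
multiplicity one property for the mod $p$ cohomology.

Both conjectures were proved by Emerton, Gee and Savitt \cite{EGS}, and our aim
is to give a simpler proof of their results. We keep their hypotheses: $p\ge5$
is unramified in a totally real field $F$, the modular representation
$\rbar:G_F\to\GL_2(\F)$ satisfies the Taylor--Wiles condition, and $\rbar$ is
generic at a place $v\mid p$ with $F_v=K$. The precise forms of the following
statements are Theorems~\ref{thm:dembele} and~\ref{thm:lattice}.

\begin{ithm}\label{ithm:A}
At minimal level, each character of the Iwahori subgroup at $v$ has an
eigenspace of dimension at most one in the $\rbar$-part of the mod $p$
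cohomology.
\end{ithm}

\begin{ithm}\label{ithm:B}
At any level away from $v$, the lattice that a Hecke eigenspace induces in a
principal series or cuspidal tame type is given by Breuil's formula. In
particular its homothety class depends only on the Galois representation at $v$.
\end{ithm}

\subsection{The original proof}
Taylor--Wiles--Kisin patching attaches to each lattice $L$ in a type a module
$M_\infty(L)$ over a potentially Barsotti--Tate deformation ring. This ring
contains functions $x_\alpha$ that record the Frobenius of the Dieudonn\'e
module, and they come in pairs with $x_\alpha x_\ab=p$ up to a unit. The
strategy of \cite{EGS} is to show, for neighbouring lattices
$pL\subset L'\subset L$, that $x_\alpha$ kills $M_\infty(L/L')$ and that $x_\ab$
kills $M_\infty(L'/pL)$. This forces
\begin{equation}\label{eq:intro}
M_\infty(L')=x_\alpha M_\infty(L),
\end{equation}
and Theorem~\ref{ithm:B} follows by specialisation. We take over this strategy,
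together with the idea of treating $M_\infty$ as a functor.

Most of the work in \cite{EGS} goes into the inputs. The lattices are found by
extending the analysis of injective envelopes in \cite{BP}. The supports of the
patched modules of Serre weights are found from the weight part of Serre's
conjecture, the geometric Breuil--M\'ezard conjecture, and a comparison of
strongly divisible modules with unipotent Fontaine--Laffaille modules. Cuspidal
types and irreducible residual representations require a further base change
argument. Theorem~\ref{ithm:A} is then proved by a separate induction, which
glues patched modules coming from auxiliary types. Later work has extended the
theorems to dimension three \cite{Le,LLHLM20} and to higher weight \cite{Chan},
under stronger genericity hypotheses; the cyclicity theorem of \cite{Chan} is
proved by reduction to that of \cite{EGS}.

\subsection{Serre weights and the operator \texorpdfstring{$U_p$}{Up}}
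We find the supports directly. A Serre weight $\sigma$ is, with trivial
exceptions, the image modulo $p$ of the intertwining operator between two
induced lattices in a principal series type. After patching, this operator
becomes $U_p$ up to an isomorphism. By classical local-global compatibility,
$U_p$ is the product of half of the $x_\alpha$. The other half therefore kill
$M_\infty(\sigma)$, simply because $x_\alpha x_\ab=0$ in characteristic $p$. A
diagonal change of basis in the \'etale $\varphi$-module carries these equations
to every other type containing $\sigma$, cuspidal or not.

Both steps have precedents. The relation between intertwining operators, Hecke
operators and Frobenius eigenvalues underlies weight cycling \cite{EGH}, and is
exploited in \cite{BD,Le,DL}. Similar changes of basis occur in
\cite[\S7]{Br14} and \cite[\S7.4]{EGS}, and \cite{BBH} shows by local methods
that the corresponding loci of Galois representations depend only on the weight.
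What we add is that the two steps together are enough.

\subsection{Lattices and deformation rings}
We also prove the two local results that are needed, treating principal series
and cuspidal types together. The lattices are written down in the Weil model,
where they have monomial bases and the only arithmetic input is Stickelberger's
theorem. The answer is that of \cite[\S2]{Br14} and \cite[\S5]{EGS}; the
constituents were computed in \cite{Di07}, and the corresponding orders for
$\mathrm{SL}_2(p^f)$ were studied by Plesken and Nebe \cite{Pl,Ne}.

The deformation rings, first computed in \cite{BM} and \cite[\S7]{EGS}, are
obtained by showing that Breuil--Kisin modules are unique and then lifting a
$2\times2$ matrix. This method is familiar from \cite{CL,LLHLM18,CEGS}. The
extra point here is Lemma~\ref{lem:generic}, which yields uniqueness from the
genericity of the residual representation alone, with no condition on the type.

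\subsection{Freeness}
By \eqref{eq:intro}, all lattices with irreducible cosocle have isomorphic
patched modules. It also follows from \eqref{eq:intro} that, for a suitable such
lattice $L$ with cosocle $\sigma$, the modules $M_\infty(L)$ and
$M_\infty(\sigma)$ have the same number of generators. The second module lives
over a regular ring, so the argument of Diamond \cite{Di97} and Fujiwara applies
to it. This proves Theorem~\ref{ithm:A} without any gluing.

\subsection{Organisation of the paper}
Sections~\ref{sec:lattices} and~\ref{sec:def} contain the local results, and
Section~\ref{sec:patching} proves \eqref{eq:intro}. Theorems~\ref{ithm:B}
and~\ref{ithm:A} are deduced in Sections~\ref{sec:breuil} and~\ref{sec:free}.

Beyond textbook material, we quote the Breuil--Kisin classification
(Theorem~\ref{thm:BK}), the patching construction (Theorem~\ref{thm:patching}),
classical local-global compatibility and, for Theorem~\ref{ithm:A}, the minimal
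level of \cite{BD}. The statements in \cite{EGS} mention the predicted set of
Serre weights in two places. We use the weight part of Serre's conjecture only
to match our formulation with theirs at those places
(Remark~\ref{rem:compare} and Section~\ref{ss:dembele}).

\subsection{Notation and conventions}
Throughout, $p\ge5$, and $K/\Q_p$ is unramified of degree $f$ with residue field
$k$ of order $q$. Put $\Gamma=\GL_2(k)$, with diagonal torus $T$ and upper
unipotent subgroup $U$. We inflate representations of $\Gamma$ to
$\GL_2(\cO_K)$, and characters of $T$ to the upper triangular Iwahori subgroup
$I$.

The coefficient field $E/\Q_p$ is finite, with ring of integers $\cO$,
uniformiser $\varpi$ and residue field $\F$. Both theorems may be checked after
a finite extension of $E$, so we enlarge it freely. In particular we fix
$\pi\in E$ with $\pi^{2(p-1)}=p$, and put $p^{1/2}=\pi^{p-1}$. Square brackets
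denote Teichm\"uller lifts. Lattices are stable under the group in question, and
an inclusion $L'\subset L$ of lattices is \emph{saturated} if
$L'\not\subset\varpi L$.

Let $\cS$ be the set of embeddings $k\to\F$. For $h,h'\in\Z^\cS$ with
$-1\le h_\kappa-h'_\kappa\le p-1$, put
\[
\sigma(h,h')=\bigotimes_{\kappa\in\cS}
\bigl(\Sym^{h_\kappa-h'_\kappa}k^2\otimes{\det}^{h'_\kappa}\bigr)
\otimes_{k,\kappa}\F,
\]
where $\Sym^{-1}=0$. The non-zero ones are the \emph{Serre weights}, the
irreducible representations of $\Gamma$ over $\F$. A Serre weight $\sigma$ is
determined by its dimension and by the character
$\prod\kappa^{h_\kappa}\otimes\prod\kappa^{h'_\kappa}$ of $T$ on the line
$\sigma^U$.

Class field theory sends uniformisers to geometric Frobenius elements, and the
cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$. The Galois
representation of an eigenform is normalised so that a geometric Frobenius
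element at a good place $w$ has characteristic polynomial
$X^2-T_wX+(\mathbf Nw)S_w$. In weight two its Hodge--Tate weights are $\{0,1\}$.

\section{Lattices in tame types}\label{sec:lattices}

In this section we write down the lattices with irreducible cosocle in a tame
type.

\subsection{Types and profiles}\label{ss:types}
Let $l$ be either $k\times k$ (the \emph{split} case) or the quadratic extension
of $k$, with conjugation $z\mapsto\bar z$ and norm $N$. Let $\Sigma$ be the set
of the $2f$ ring homomorphisms $l\to\F$. For $\alpha\in\Sigma$ put
$\ab(z)=\alpha(\bar z)$, $\alpha^+=\alpha^p$ and $\alpha^-=\alpha^{1/p}$, and
define $\kappa^\pm$ for $\kappa\in\cS$ in the same way. The fibres of the
restriction map $\Sigma\to\cS$ are the \emph{pairs} $\{\alpha,\ab\}$. In the
split case $\Sigma=\Sigma_1\sqcup\Sigma_2$, according to the factor of $l$
through which $\alpha$ passes.

For $n\in\Q^\Sigma$ put $\bar n_\alpha=n_\ab$ and
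\[
(\partial n)_\alpha=pn_\alpha-n_{\alpha^-}.
\]
The operator $\partial$ is invertible on $\Q^\Sigma$ and commutes with
conjugation. We identify $\Z^\cS$ with the conjugation-invariant vectors in
$\Z^\Sigma$. The rule $z^n=\prod_\alpha[\alpha(z)]^{n_\alpha}$ identifies
$\Z^\Sigma/\partial\Z^\Sigma$ with the character group of $l^\times$.

By a \emph{type} we mean a choice of $l$ and of a character
$\theta:l^\times\to\cO^\times$ different from its conjugate $\bar\theta$. In the
split case we write $\theta=\eta_1\otimes\eta_2$. Occasionally we also allow the
\emph{scalar types} $\eta\otimes\eta$, and we say so when we do. An
\emph{exponent} of $\theta$ is a vector $\nu\in\Q^\Sigma$ such that
$\partial\nu$ is integral and $\theta(z)=z^{\partial\nu}$. It is unique modulo
$\Z^\Sigma$. Let $\vt_\alpha\in[0,1)$ be the fractional part of
$\nu_\alpha-\nu_\ab$. We have $p\vt_\alpha\equiv\vt_{\alpha^-}$ and
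$\vt_\ab\equiv-\vt_\alpha$ modulo $\Z$, so if one $\vt_\alpha$ vanishes then all
do, and $\theta=\bar\theta$. Thus for a non-scalar type
\[
0<\vt_\alpha<1,\qquad \vt_\alpha+\vt_\ab=1 .
\]

A \emph{profile} is a subset $\Phi\subset\Sigma$ containing exactly one element
of each pair. The function $d(\Phi,\Psi)=|\Phi\setminus\Psi|$ is a metric on the
set of profiles. Define $t^\Phi\in\Q^\Sigma$ by
$t^\Phi_\alpha=\vt_\alpha$ for $\alpha\in\Phi$ and $t^\Phi_\alpha=\vt_\alpha-1$
otherwise. We can choose an exponent $\mu$ with $\mu-\bar\mu=t^\Phi$, and we
call it \emph{adapted} to $\Phi$. Put $c=\partial\mu$ and
\begin{equation}\label{eq:weight}
\sigma_\Phi=\sigma(h,h'),\qquad h_\kappa=c_\ab,\quad h'_\kappa=c_\alpha-p+1
\qquad(\alpha\in\Phi\text{ above }\kappa).
\end{equation}
This makes sense because $c_\alpha-c_\ab=p\vt_\alpha-t^\Phi_{\alpha^-}$ is an
integer in $[0,p]$. Changing $\mu$ adds a vector $\partial j$, with
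$j\in\Z^\cS$, to both $h$ and $h'$. This is exactly the ambiguity in writing a
Serre weight as $\sigma(h,h')$. Let $\cP$ be the set of profiles with
$\sigma_\Phi\neq0$.

We note two consequences of \eqref{eq:weight}. Since $\partial t^\Phi\ne0$, no
$\sigma_\Phi$ has dimension $q$. In the split case $\Sigma_2$ and $\Sigma_1$ lie
in $\cP$, and $T$ acts on $\sigma_{\Sigma_2}^U$ and $\sigma_{\Sigma_1}^U$ by the
reductions of $\theta$ and $\bar\theta$ respectively.

\subsection{The Weil model}
Fix a non-trivial character $\psi_0:k\to\cO^\times$. Let $V_\theta$ be the space
of functions $\phi:l\to E$ with $\phi(yz)=\theta(y)^{-1}\phi(z)$ whenever
$Ny=1$. By \cite[\S4.1]{Bump}, there is an action of $\Gamma$ on $V_\theta$,
with central character $\theta|_{k^\times}$, for which
\begin{gather*}
\smat{Ny&0\\0&1}\phi(z)=\theta(y)\phi(yz),\qquad
\smat{1&b\\0&1}\phi(z)=\psi_0(bNz)\phi(z),\\
w_0\phi(z)=\pm q^{-1}\sum_{y\in l}\psi_0(\tr(\bar zy))\phi(y),
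\qquad w_0=\smat{0&1\\-1&0}.
\end{gather*}
In the split case $V_\theta$ is the principal series representation induced from
$\eta_1\otimes\eta_2$. Otherwise it is the cuspidal representation attached to
$\theta$.

Consider the functions $Z_\alpha(z)=\pi[\alpha(z)]$, and put
$Q_\kappa=Z_\alpha Z_\ab$ for $\alpha$ above $\kappa$. They satisfy the carrying
rule
\begin{equation}\label{eq:carry}
Z_\alpha^p=p^{1/2}Z_{\alpha^+}.
\end{equation}
The \emph{monomials} $Z^n$, with $0\le n_\alpha\le p-1$, form a basis of the
functions on $l$, and those lying in $V_\theta$ form a basis of $V_\theta$. Now
$Z^n\in V_\theta$ if and only if the character $z^{\partial\nu+n}$ equals its
conjugate. This says that $t=\partial^{-1}(\bar n-n)$ is congruent to $\vt$
modulo $\Z^\Sigma$. Since $p\max|t_\alpha|\le p-1+\max|t_\alpha|$, we have
$|t_\alpha|\le1$, and so $t=t^\Phi$ for a unique profile $\Phi$.

Let $\Lambda_\Phi$ be the $\cO$-span of the monomials of profile $\Phi$, namely
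those with $\bar n-n=\partial t^\Phi$, and put
$\Lambda=\bigoplus\Lambda_\Phi$. The rank of $\Lambda_\Phi$ is
$\prod_{\alpha\in\Phi}(p-c_\alpha+c_\ab)=\dim\sigma_\Phi$. If $\Phi\in\cP$, then
$\Lambda_\Phi$ has a \emph{bottom} monomial, with $\min(n_\alpha,n_\ab)=0$ for
all $\alpha$, and a \emph{top} monomial, with $\max(n_\alpha,n_\ab)=p-1$ for all
$\alpha$. Every monomial of profile $\Phi$ is the bottom one times a product of
the $Q_\kappa$.

In the split case, call two monomials \emph{twins} if their exponents agree on
one of $\Sigma_1,\Sigma_2$, while on the other they are identically $0$ and
identically $p-1$. The first twin is then a bottom monomial and the second is a
top monomial. As $z^n$ is non-trivial for $Z^n\in V_\theta$, the vector $n$
cannot be identically $0$ or $p-1$ on each field factor of $l$. So a monomial in
$V_\theta$ has at most one twin, two top monomials are never twins, and a top
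monomial has positive degree on each field factor of $l$.

\begin{lem}\label{lem:weil}
\begin{enumerate}
\item The monomials in $V_\theta$ are eigenvectors for $T$. Their
eigencharacters are distinct, except that twins have the same eigencharacter.
\item The image of $\cO[U]$ in $\End(V_\theta)$ is the $\cO$-algebra generated
by the operators of multiplication by the $Q_\kappa$. These operators are
topologically nilpotent.
\item Put $n^*_\alpha=p-1-n_\ab$. Then $w_0Z^n$ is a unit multiple of $Z^{n^*}$,
plus an element of $p^{f/2}\cO$ times the twin of $Z^{n^*}$ if there is one.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\smat{Ny&0\\0&1}$ acts on $Z^n$ by $\theta(y)y^n$.

Consider the transform $\phi\mapsto\sum_y\psi_1(xy)\phi(y)$ on a finite field of
order $q_1$, where $\psi_1$ is a non-trivial additive character. For
$0<j<q_1-1$ it sends $[y]^{q_1-1-j}$ to a Gauss sum times $[x]^j$. By
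Stickelberger's theorem this Gauss sum is a unit multiple of $\pi^{2s(j)}$,
where $s(j)$ is the sum of the base $p$ digits of $j$. The two remaining
functions $1$ and $[y]^{q_1-1}$ are sent to
\begin{equation}\label{eq:extreme}
q_1-q_1[x]^{q_1-1}\qquad\text{and}\qquad q_1-1-q_1[x]^{q_1-1}.
\end{equation}

The elements $\sum_b[b]^j\smat{1&b\\0&1}$, for $0\le j\le q-1$, are a basis of
$\cO[U]$. Hence the image of $\cO[U]$ is spanned by the functions
$\pi^{2s(j)}[Nz]^j$, for $0\le j\le q-1$. These are products of the $Q_\kappa$
and include each $Q_\kappa$. The $Q_\kappa$ take values in $\varpi\cO$, so (2)
follows.

For (3), apply the formulas to each field factor of $l$. Writing
$|n|=\sum n_\alpha$, the coefficient of $Z^{n^*}$ is a unit multiple of
$q^{-1}\pi^{|n|+|n^*|}=1$. The twin arises from the extra term in
\eqref{eq:extreme}, and its coefficient is a unit multiple of $p^{f/2}$ because
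$\pi^{f(p-1)}=p^{f/2}$.
\end{proof}

\subsection{The lattices}
For each profile $\Phi$, whether or not it lies in $\cP$, put
\[
L_\Phi=\bigoplus_\Psi p^{d(\Phi,\Psi)/2}\Lambda_\Psi .
\]
For $\alpha\in\Phi$, let $\Phi^\alpha$ be the profile obtained by replacing
$\alpha$ with $\ab$, and put $L_{\Phi,\alpha}=p^{1/2}L_{\Phi^\alpha}$. Thus
$L_{\Phi,\alpha}$ is obtained from $L_\Phi$ by multiplying the summands with
$\alpha\in\Psi$ by $p$.

\begin{prop}\label{prop:lattices}
\begin{enumerate}
\item The modules $\Lambda$ and $L_\Phi$ are stable under $\Gamma$. We have
$\Lambda/\varpi\cong\bigoplus_{\Phi\in\cP}\sigma_\Phi$, and these weights are
pairwise distinct.
\item For $\alpha\in\Phi$, the quotient $L_\Phi/L_{\Phi,\alpha}$ is killed by
$p$, and its constituents are weights $\sigma_\Psi$ with $\alpha\in\Psi$.
Moreover
\[
L_\Phi\Big/\Bigl(\varpi L_\Phi+\sum_{\alpha\in\Phi}L_{\Phi,\alpha}\Bigr)
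\cong\sigma_\Phi .
\]
\item For $\Phi\in\cP$, the lattice $L_\Phi$ is, up to homothety, the unique
lattice with cosocle $\sigma_\Phi$. Every lattice $L\subset V_\theta$ is the
sum, over $\Phi\in\cP$, of the multiples of $L_\Phi$ that are saturated in $L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By the triangle inequality,
$\cA=\bigoplus_{\Phi,\Psi}p^{d(\Phi,\Psi)/2}\Hom(\Lambda_\Phi,\Lambda_\Psi)$ is
a ring, and it preserves $\Lambda$ and every $L_\Phi$. We claim that $\Gamma$
acts through $\cA$. This is clear for $T$. It holds for $w_0$ because $n$ and
$n^*$ have the same profile and $d\le f$. Multiplying by $Q_\kappa$ does not
change $\bar n-n$. Each use of \eqref{eq:carry} in reducing the product to a
monomial contributes a factor $p^{1/2}$, and changes
$\partial^{-1}(\bar n-n)$ on just one pair. So $Q_\kappa\in\cA$, and the claim
follows from Lemma~\ref{lem:weil}.

In particular $\Lambda/\varpi$ is the direct sum of the representations
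$\Lambda_\Phi/\varpi$. On such a summand, $Q_\kappa$ sends a monomial to another
monomial if there is no carry, and to zero otherwise. The $U$-invariants are
therefore spanned by the top monomial. A non-zero subrepresentation contains the
top monomial, hence the bottom one by applying $w_0$, hence everything.

For the top monomial $Z^n$, the vector $n+c$ is conjugation-invariant, and
$n_\ab=p-1$ for $\alpha\in\Phi$. So $\smat{Ny&0\\0&1}$ acts on it by
$y^{n+c}=\prod_\kappa[\kappa(Ny)]^{h_\kappa}$. Comparing central characters and
dimensions, we get $\Lambda_\Phi/\varpi\cong\sigma_\Phi$. These weights are
distinct by Lemma~\ref{lem:weil}(1).

(2) All the lattices in question are $\cA$-modules commensurable with $\Lambda$.
So the simple $\cA$-subquotients of $L_\Phi/L_{\Phi,\alpha}$ are among the
$\sigma_\Psi$. If $\alpha\notin\Psi$, then the projector onto $\Lambda_\Psi$,
which lies in $\cA$, kills this quotient, and $\sigma_\Psi$ does not occur. The
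other assertions can be read off summand by summand.

(3) Let $\Phi,\Psi\in\cP$. Let $Z^n$ be the bottom monomial of $\Phi$, and
$Z^{n'}$ the top monomial of $\Psi$. We first show that
\begin{equation}\label{eq:reach}
Z^jZ^n=p^{d(\Phi,\Psi)/2}Z^{n'}
\end{equation}
for some product $Z^j$ of the $Q_\kappa$. Let $\gamma$ be the characteristic
function of $\Psi\setminus\Phi$, and put $j=n'-n+\partial\gamma$. As
$t^\Psi-t^\Phi=\gamma-\bar\gamma$, we have $j=\bar j$. To see that $j\geq0$,
name the elements of a pair so that $\gamma_{\alpha^-}=0$. If $n_\alpha=0$ or
$n'_\alpha=p-1$, then $j_\alpha\ge n'_\alpha-n_\alpha\ge0$. Otherwise $n_\ab=0$
and $n'_\ab=p-1$, so $j_\ab\ge p-2$. The equality $n+j=n'+\partial\gamma$ gives
\eqref{eq:reach} on $l^\times$. Outside $l^\times$ both sides vanish, since
$n'$, and hence $n'+\partial\gamma$, has positive degree on each field factor.

Now let $L'\subset L_\Phi$ be a submodule that surjects onto $\sigma_\Phi$.
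Since $|T|$ is prime to $p$, it contains a $T$-eigenvector lifting the bottom
monomial. By Lemma~\ref{lem:weil}(1) and \eqref{eq:reach}, this vector is a unit
multiple of $(1+aZ^j)Z^n$, with $a\in\cO$ and $j\ne0$; here $a=0$ if there is no
twin. The operator $1+aZ^j$ is invertible in the image of $\cO[U]$, so
$Z^n\in L'$. By \eqref{eq:reach}, $L'$ contains every multiple of a top monomial
that lies in $L_\Phi$. Applying $w_0$, whose error terms are again such
multiples, we get the same statement for bottom monomials. Multiplying by the
$Q_\kappa$ gives $L'=L_\Phi$. Thus $L_\Phi$ has cosocle $\sigma_\Phi$.

Finally, let $L$ be any lattice, and let $L''\subset L$ be the sum in the
statement. The image of $L''$ in $L/\varpi$ contains a non-zero quotient of each
$L_\Phi$, so it has every $\sigma_\Phi$ as a constituent. Since $L/\varpi$ is
multiplicity free, $L''=L$. If $L$ has irreducible cosocle, it is not a sum of
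proper submodules, so it is a multiple of one $L_\Phi$.
\end{proof}

In the split case, let $\Ind\theta$ be the lattice induced from the character
$\theta$ of $I$, with its canonical generator $1_\theta$. Define the
intertwining operator
\[
\cI:\Ind\theta\to\Ind\bar\theta,\qquad
1_\theta\mapsto\sum_{b\in k}\smat{[b]&1\\1&0}1_{\bar\theta}.
\]
We recover the following standard fact.

\begin{cor}\label{cor:intertwiner}
The image of $\cI$ in $(\Ind\bar\theta)/\varpi$ is $\sigma_{\Sigma_2}$.
\end{cor}

\begin{proof}
By Frobenius reciprocity, $\Ind\theta$ and $\Ind\bar\theta$ have cosocles
$\sigma_{\Sigma_2}$ and $\sigma_{\Sigma_1}$. As $\cI$ is non-zero modulo
$\varpi$, it is identified with the saturated inclusion
$p^{f/2}L_{\Sigma_2}\subset L_{\Sigma_1}$. Modulo $\varpi$ only the summand of
profile $\Sigma_2$ survives.
\end{proof}

\section{Tame deformation rings}\label{sec:def}

In this section we fix a generic representation $\rhobar:G_K\to\GL_2(\F)$, in
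the sense of Definition~\ref{def:generic} below. We construct the functions
$x_\alpha$ on its deformation rings, and compare them for different types.

\subsection{Breuil--Kisin modules}\label{ss:BK}
Let $\theta$ be a type, possibly scalar. Put $k'=k$ in the split case and $k'=l$
otherwise, and let
\[
e=|k'^\times|,\qquad K'=W(k')[1/p]\bigl((-p)^{1/e}\bigr).
\]
The action on $(-p)^{1/e}$ gives a map $I_K\to k'^\times$, which is the one
provided by class field theory. Through it we regard $\eta_1\oplus\eta_2$,
respectively $\theta\oplus\bar\theta$, as a representation of $I_K$. This is the
inertial type corresponding to $V_\theta$; for a scalar type we set
$V_{\eta\otimes\eta}=\eta\circ\det$. We say that $\rho:G_K\to\GL_2(\cO)$ is
\emph{of type $\theta$} if it is potentially crystalline of this inertial type,
with Hodge--Tate weights $\{0,1\}$ at each embedding.

For such a $\rho$, the dual $\rho^\vee|_{G_{K'}}$ is the Tate module of a
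$p$-divisible group. The contravariant crystalline Dieudonn\'e module $\DD$ of
its special fibre is a $W(k')\otimes\cO$-lattice in
$D_{\mathrm{cris}}(\rho|_{G_{K'}})$. If $\theta$ is not scalar, each
$\alpha\in\Sigma$ determines a line $\DD_\alpha\subset\DD$, as follows. In the
split case, for $\alpha\in\Sigma_i$, take the part on which $W(k)$ acts through
$\alpha|_k$ and $I_K$ acts by $\eta_i$. In the non-split case, take the part on
which $W(l)$ acts through $\alpha$ and $I_K$ acts by $\theta$. Breuil's
parameters $x_\alpha(\rho)\in\cO$ are defined, up to units, by
\begin{equation}\label{eq:parameters}
\varphi(\DD_{\alpha^+})=x_\alpha(\rho)\,\DD_\alpha .
\end{equation}

Let $G_\infty\subset G_K$ be the stabiliser of a compatible system of $p$-power
roots of $-p$. For an Artinian local $\cO$-algebra $A$ with residue field $\F$,
Fontaine's covariant equivalence identifies representations of $G_\infty$ on
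finite free $A$-modules with \'etale $\varphi$-modules $D$ that are free over
$(W(k)\otimes A)((u))$. For complete local noetherian $A$ we pass to the limit.
We write $D=\bigoplus_{\kappa\in\cS}D_\kappa$, where $W(k)$ acts on $D_\kappa$
through $\kappa^+$. This shift absorbs the Frobenius twist in
Theorem~\ref{thm:BK}(2). The map $\varphi:D_{\kappa^+}\to D_\kappa$ is
$A$-linear, and semilinear for $u\mapsto u^p$. We adjoin fractional powers of
$u$ as needed.

\begin{defn}
Let $D$ have rank two. A \emph{$\theta$-basis} of $D$ is a family of vectors
$m_\alpha\in u^{\nu_\alpha}D_\kappa$, for $\alpha$ above $\kappa$, such that
each pair $m_\alpha,m_\ab$ is a basis of $D_\kappa[u^{1/e}]$ and
\begin{equation}\label{eq:basis}
\varphi(m_{\alpha^+})=a_\alpha m_\alpha+b_\alpha m_\ab,\qquad
a_\alpha a_\ab-b_\alpha b_\ab=(u+p)\delta_\kappa,
\end{equation}
with $a_\alpha\in A[[u]]$, $b_\alpha\in u^{\vt_\alpha}A[[u]]$ and
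$\delta_\kappa\in A[[u]]^\times$. The $A[[u^{1/e}]]$-span $\gM$ of a
$\theta$-basis is a \emph{Kisin module of type $\theta$}.
\end{defn}

The exponents of $u$ in $a_\alpha$ and $b_\alpha$ automatically lie in $\Z$ and
$\vt_\alpha+\Z$, so the condition on them is just integrality. If $\theta$ is
not scalar, two $\theta$-bases of $\gM$ differ by matrices that are diagonal
modulo $u^{1/e}$. The constants $a_\alpha(0)$ then depend, up to units, only on
$\gM$, and $a_\alpha(0)a_\ab(0)=p\,\delta_\kappa(0)$.

This is the usual notion of a Breuil--Kisin module over $K'$ with descent data
to $K$ and Hodge type $\{0,1\}$, written in an eigenbasis. Indeed, a lattice
over $K'$ stable under $\Gal(K'/K)$ amounts to a lattice in each
$D_\kappa[u^{1/e}]$ that is graded by the exponent of $u$ modulo $\Z$. Inertia
acts on $m_\alpha$ by $[\alpha^+]^{e\nu_\alpha}$, which is $\theta$ in the
non-split case and $\eta_i$ if $\alpha\in\Sigma_i$.

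Call a finite $G_K$-module \emph{flat} if its dual, restricted to $G_{K'}$,
comes from a finite flat group scheme over $\cO_{K'}$. Flatness is preserved by
sums, submodules and quotients. In this language the classification of finite
flat group schemes and $p$-divisible groups reads as follows.

\begin{thm}[Breuil, Kisin]\label{thm:BK}
\begin{enumerate}
\item Restriction to $G_\infty$ is fully faithful on flat modules. For Artinian
$A$, a representation $G_\infty\to\GL_2(A)$ that has a $\theta$-basis extends
uniquely to a flat representation of $G_K$.
\item A representation $\rho:G_K\to\GL_2(\cO)$ is of type $\theta$ if and only
if each $\rho/\varpi^n$ is flat and $\rho|_{G_\infty}$ has a $\theta$-basis. In
that case $\DD$ is the Frobenius twist of the Breuil--Kisin module modulo
$u^{1/e}$. Thus, for non-scalar $\theta$, the lines $\DD_\alpha$ have generators
$d_\alpha$ with $\varphi(d_{\alpha^+})=a_\alpha(0)d_\alpha$.
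\end{enumerate}
\end{thm}

Over $K'$ these statements are in \cite[\S\S2.1--2.3]{Ki06},
\cite[Thm.~3.4.3]{Br02} and \cite[Prop.~2.3.1]{Ra}. Coefficients and descent
data are carried along by functoriality, since $G_K=G_{K'}G_\infty$; see
\cite{CEGS} for this formalism.

\subsection{Genericity and uniqueness}
Over the unramified quadratic extension of $K$, the representation $\rhobar$ is
an extension of a character $\xi'$ by a character $\xi$. Write
$(\xi/\xi')|_{I_K}=\omega_{2f}^{\,n}$ with $0\le n<q^2-1$, where $\omega_{2f}$
is a fundamental character of niveau $2f$.

\begin{defn}\label{def:generic}
We call $\rhobar$ \emph{generic} if the $2f$ base $p$ digits of $n$ lie in
$[1,p-2]$, and are neither all $1$ nor all $p-2$.
\end{defn}

Changing $\omega_{2f}$ permutes the digits, and inverting $\xi/\xi'$ replaces
them by their complements to $p-1$, so neither affects the definition. All that
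we shall use is the consequence that
\begin{equation}\label{eq:generic}
\text{the distance from }n/(q^2-1)\text{ to }\Z\text{ is greater than }1/(p-1).
\end{equation}

The genericity hypothesis of \cite[Def.~11.7]{BP} and \cite{EGS} implies ours.
It says that, up to twist, the inertial characters of $\rhobar$ are either
$\omega_f^j,1$ or $\omega_{2f}^j,\omega_{2f}^{qj}$. In the first case the $f$
digits of $j$ lie in $[1,p-2]$ and are neither all $1$ nor all $p-2$, and we may
take $n=(q+1)j$. In the second case the $f$ digits of $j-1$ lie in $[1,p-2]$,
and the digits of $n=(q-1)j$ are those of $j-1$ together with their complements.

Suppose that $\rhobar$ has a $\theta$-basis. Let $C_\kappa$ be the matrix of
$\varphi:D_{\kappa^+}\to D_\kappa$. Write $\ord$ for the least exponent of $u$
in the entries of a matrix, or in the coordinates of a vector. Since
$\ord C_\kappa\ge0$ and $\ord C_\kappa^{-1}\ge-1$, we have
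\begin{equation}\label{eq:ord}
p\ord y\le\ord\varphi(y)\le p\ord y+1 .
\end{equation}

\begin{lem}\label{lem:generic}
Let $\theta$ be a type, possibly scalar. Every $\theta$-basis for $\rhobar$
satisfies $\ord\varphi(m_\alpha)<p\vt_\alpha/2$ for all $\alpha$. In particular,
$\rhobar$ has no lift of scalar type.
\end{lem}

\begin{proof}
Suppose that the inequality fails for some $\alpha$ above $\kappa$. Put
\[
m'_\alpha=u^{-\vt_\alpha/2}m_\alpha,\qquad m'_\ab=u^{\vt_\alpha/2}m_\ab .
\]
These two vectors lie in $u^sD_\kappa$ for the same $s\in\Q$. Their images under
$\varphi$ are still integral, and their exterior product is unchanged. So
\eqref{eq:ord} remains true if $\ord y$ is computed in this new basis, while
$\ord\varphi(y)$ is computed in the old one.

The characters $\xi,\xi'$ become unramified on adjoining a $(q^2-1)$st root of
$-p$. Hence there are $y\in u^rD_\kappa$ and $y'\in u^{r'}D_\kappa$ such that
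$y$ and $y\wedge y'$ are non-zero eigenvectors of $\varphi^{2f}$, with
eigenvalues in $\F^\times$. Here $\xi$ and $\xi'$ restrict to
$\omega_{2f}^{(q^2-1)r}$ and $\omega_{2f}^{(q^2-1)r'}$ on $I_K$, for a suitable
choice of $\omega_{2f}$.

Let $o_0$ be the order of $y$ in the new basis, and let $o_i=\ord\varphi^i(y)$
for $i\ge1$. This sequence is bounded, and $po_i\le o_{i+1}\le po_i+1$. It
follows that $-1/(p-1)\le o_0\le0$. For $y\wedge y'$ the analogous sequence
satisfies $o_{i+1}=po_i+1$, so it is constant and equal to $-1/(p-1)$. Modulo
$\Z$ we therefore have
\[
o_0\equiv r-s,\qquad -1/(p-1)\equiv r+r'-2s .
\]
Thus $r-r'\equiv2o_0+1/(p-1)$, a number of absolute value at most $1/(p-1)$.
This contradicts \eqref{eq:generic}.

For a scalar type $\vt_\alpha=0$, and the inequality is impossible. The last
assertion now follows from Theorem~\ref{thm:BK}(2).
\end{proof}

\begin{prop}\label{prop:unique}
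Each of $\rhobar$ and its constant lifting to $\F[\epsilon]/\epsilon^2$ has at
most one Kisin module of type $\theta$.
\end{prop}

\begin{proof}
Let $m,m'$ be $\theta$-bases for $\rhobar$, with matrices $C_\kappa,C'_\kappa$.
Let $g_\kappa$ be matrices whose $(\alpha,\beta)$ entries lie in
$u^{\nu_\beta-\nu_\alpha}\F((u))$. We claim that if all the matrices
\begin{equation}\label{eq:cocycle}
C_\kappa\varphi(g_{\kappa^+})-g_\kappa C'_\kappa
\end{equation}
are integral, then so are the $g_\kappa$. This suffices. Indeed, if $m'=mg$ then
\eqref{eq:cocycle} vanishes, so $g$ is integral, and by symmetry so is $g^{-1}$.
A Kisin module for the constant lifting then has a $\theta$-basis of the form
$m(1+\epsilon g)$. The coefficient of $\epsilon$ in its matrices is
\eqref{eq:cocycle} with $C'=C$, so this Kisin module is the constant one.

Suppose that $o=\min_\kappa\ord g_\kappa$ is negative. Multiplying
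\eqref{eq:cocycle} by $C_\kappa^{-1}$ gives $po\ge o-1$, so $o\ge-1/(p-1)$. The
diagonal entries of $g_\kappa$ have integer exponents, and so have no pole.
Since $\vt_\alpha+\vt_\ab=1>2/(p-1)$, at most one off-diagonal entry of each
$g_\kappa$ has a pole. Thus for some $\alpha$ above some $\kappa$, the polar
part of $g_\kappa$ is $cu^{-\vt_\alpha}E_{\alpha\ab}$, where $c\in\F^\times$ and
$E_{\alpha\ab}$ is an elementary matrix. By \eqref{eq:cocycle},
\[
g_{\kappa^-}=cu^{-p\vt_\alpha}C_{\kappa^-}E_{\alpha\ab}(C'_{\kappa^-})^{-1}
+(\text{a matrix of order}\ge-1).
\]
The first term is the product of a column and a row. By Cramer's rule its order
is
\[
-p\vt_\alpha+\ord\varphi(m_\alpha)+\ord\varphi(m'_\alpha)-1,
\]
each order being taken in the corresponding basis. This is less than $-1$ by
Lemma~\ref{lem:generic}. Hence $o<-1$, a contradiction.
\end{proof}

\subsection{The deformation ring}
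Let $R^\square$ be the universal lifting ring of $\rhobar$. Let $R^\theta$ be
its reduced, $p$-torsion free quotient whose points over finite extensions of
$E$ are the lifts of type $\theta$ \cite{Ki08}. We enlarge $E$ so that each
non-zero $R^\theta$ has an $\cO$-point.

\begin{prop}\label{prop:ring}
Suppose that $R^\theta\ne0$.
\begin{enumerate}
\item The universal lifting over $R^\theta$ has a $\theta$-basis. Over every
Artinian quotient of $R^\theta$, it spans the only Kisin module of type
$\theta$. The elements $x_\alpha=a_\alpha(0)\in R^\theta$ specialise to the
parameters \eqref{eq:parameters}, and $x_\alpha x_\ab$ is a unit multiple of
$p$.
\item Let $\cJ\subset\cS$ be the set of $\kappa$ above which neither $x_\alpha$
is a unit. Then $R^\theta$ is a power series ring over
\[
R_0=\cO[[X_\alpha:\alpha|_k\in\cJ]]/(X_\alpha X_\ab-p),
\]
where $X_\alpha$ is a unit multiple of $x_\alpha$. In particular $R^\theta$ is a
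domain.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the functor on Artinian rings that classifies flat liftings of
$\rhobar$ together with a Kisin module of type $\theta$. By
Proposition~\ref{prop:unique} it has just one $\F$-point. It commutes with fibre
products along surjections, because $\theta$-bases of a given Kisin module can
be lifted and then glued. By Proposition~\ref{prop:unique} again, its tangent
space injects into that of $R^\square$. Schlessinger's criterion shows that it
is pro-represented by a quotient $R$ of $R^\square$. Choose a $\theta$-basis
over $R$. In view of Theorem~\ref{thm:BK}(2), it remains to prove (2) for $R$
and to show that $R=R^\theta$.

For $\kappa\in\cJ$, pick $\alpha$ above $\kappa$, and put $X_\alpha=x_\alpha$
and $X_\ab=x_\ab/\delta_\kappa(0)$. We show that the resulting map $R_0\to R$ is
formally smooth. Let $A$ be an Artinian local $R_0$-algebra, let $\mathfrak n$
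be an ideal killed by $\m_A$, and let $R\to A/\mathfrak n$ be a map of
$R_0$-algebras. Writing $b_\alpha=u^{\vt_\alpha}b'_\alpha$, we must lift to
$A[[u]]$ a solution of
\[
a_\alpha a_\ab-ub'_\alpha b'_\ab=(u+p)\delta_\kappa .
\]
If $\kappa\notin\cJ$, say with $a_\alpha$ a unit, lift everything except $a_\ab$
and solve for $a_\ab$. If $\kappa\in\cJ$, the coefficient of $u$ modulo $\m_A$
shows that $b'_\alpha$ is a unit. Lift everything except $b'_\ab$, in such a way
that $a_\alpha(0)=X_\alpha$ and $a_\ab(0)=X_\ab\delta_\kappa(0)$. The constant
terms then agree, so we can solve for $b'_\ab$.

The lifted matrices define an \'etale $\varphi$-module with a $\theta$-basis. By
Theorem~\ref{thm:BK}(1), a choice of framing gives a lift $R\to A$. The image of
the universal $\theta$-basis agrees with ours modulo $\mathfrak n$. So the two
resulting values of each $X_\alpha\in\m_A$ differ by a factor in
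$1+\mathfrak n$, and are equal. This proves formal smoothness, and hence $R$ is
a power series ring over $R_0$.

The ring $R_0$ is flat over $\cO$, with regular generic fibre and reduced
special fibre, so it is a normal domain. By Theorem~\ref{thm:BK}(2), $R$ and
$R^\theta$ have the same $\cO$-points. This persists over all finite extensions
of $E$, since the deformation problem is compatible with extension of scalars.
Both rings are reduced and $p$-torsion free, so they are equal.
\end{proof}

\subsection{Change of type}
Let $A$ be an Artinian $\F$-algebra, and let $D$ be an \'etale $\varphi$-module
of rank two over $A$. The following definition makes no reference to a type.

\begin{defn}\label{def:weight}
Let $\sigma=\sigma(h,h')$ be a Serre weight. We say that $D$ \emph{has weight
$\sigma$} if the $D_\kappa$ have bases $y_\kappa,y'_\kappa$ such that, for each
$\kappa$, the vectors
\[
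u^{h_\kappa}\varphi(y_\kappa),\qquad u^{h'_\kappa-1}\varphi(y'_\kappa)
\]
form a basis of the $A[[u]]$-span of $y_{\kappa^-},y'_{\kappa^-}$.
\end{defn}

This depends only on $\sigma$. If $\partial j$ is added to $h$ and $h'$, we
multiply $y_\kappa$ and $y'_\kappa$ by $u^{-j_\kappa}$.

\begin{lem}\label{lem:change}
Let $\theta$ be a type, and let $\Phi\in\cP$. Then $D$ has weight $\sigma_\Phi$
if and only if it has a $\theta$-basis with $a_\alpha(0)=0$ for all
$\alpha\in\Phi$.
\end{lem}

\begin{proof}
Let $\mu$ be adapted to $\Phi$, and take $h,h'$ as in \eqref{eq:weight}. For
$\alpha\in\Phi$ above $\kappa$, relate the two kinds of basis by
\[
m_\alpha=u^{\mu_\alpha-1}y'_\kappa,\qquad m_\ab=u^{\mu_\ab}y_\kappa,
\]
and define $a_\beta,b_\beta$ for all $\beta\in\Sigma$ by the first equation in
\eqref{eq:basis}. By \eqref{eq:weight},
\[
u^{-\mu_{\alpha^-}}\varphi(m_\alpha)=u^{h'_\kappa-1}\varphi(y'_\kappa),\qquad
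u^{-\mu_{\ab^-}}\varphi(m_\ab)=u^{h_\kappa}\varphi(y_\kappa).
\]
So the two vectors of Definition~\ref{def:weight} that lie in $D_\kappa$ are, in
some order,
\begin{align*}
u^{-\mu_\alpha}\varphi(m_{\alpha^+})
&=u^{-1}a_\alpha\,y'_\kappa+u^{-\vt_\alpha}b_\alpha\,y_\kappa,\\
u^{-\mu_\ab}\varphi(m_{\ab^+})
&=u^{-\vt_\ab}b_\ab\,y'_\kappa+a_\ab\,y_\kappa .
\end{align*}
The matrix on the right has determinant
$u^{-1}(a_\alpha a_\ab-b_\alpha b_\ab)$. As $p=0$ in $A$, it lies in
$\GL_2(A[[u]])$ exactly when the conditions for a $\theta$-basis hold and $u$
divides $a_\alpha$.
\end{proof}

\section{Patching}\label{sec:patching}

We now introduce the cohomology groups, and prove \eqref{eq:intro}.

\subsection{Spaces of modular forms}\label{ss:global}
Let $F$ be a totally real field in which $p$ is unramified, let $v\mid p$, and
put $K=F_v$. Let $\rbar:G_F\to\GL_2(\F)$ be modular, with
$\rhobar=\rbar|_{G_K}$ generic. The Taylor--Wiles condition is that
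$\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible and, if $p=5$, does not have
projective image $A_5$.

Fix a quaternion algebra over $F$ that is split above $p$ and at no more than
one infinite place. Fix a level away from $v$, made sufficiently small at an
auxiliary place in the usual way, and a smooth representation of this level on a
finite free $\cO$-module, to serve as coefficients. Fix also a compatible
central character $\psi$ of finite order, at most tamely ramified at $v$.

For each level at $v$ these data give a space of forms over $\cO$, which we
localise at the maximal ideal $\m$ of the Hecke algebra attached to $\rbar$. In
the definite case it is a space of algebraic modular forms. In the indefinite
case it is the multiplicity space of the modular Galois representation in $H^1$
of the Shimura curve. Let $H$ be the direct limit over all levels at $v$. It is
a smooth representation of $\GL_2(K)$. Let $\T$ be the localised Hecke algebra
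at principal congruence level $v$.

Let $\cC$ be the category of finitely generated $\cO[\Gamma]$-modules on which
the centre acts by $\psi$. From now on all types have this central character.
For $L$ in $\cC$, let $M(L)$ be the Pontrjagin dual of
$\Hom_{\GL_2(\cO_K)}(L,H\otimes E/\cO)$. The functor $M$ is exact. If $L$ is a
lattice, then $M(L)$ is finite free over $\cO$, with $\cO$-dual
$\Hom_{\GL_2(\cO_K)}(L,H)$.

\subsection{Patched modules}
The Taylor--Wiles--Kisin method provides the following.

\begin{thm}\label{thm:patching}
There are a complete local noetherian flat $\cO$-algebra $B$, a surjection
$R_\infty=R^\square\widehat\otimes_\cO B\to\T$ extending the map given by the
modular Galois representation at $v$, an ideal $\mathfrak a$ in its kernel, and
an exact $\cO$-linear functor $M_\infty$ from $\cC$ to finitely generated
$R_\infty$-modules, with the following properties.
\begin{enumerate}
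\item There is a natural isomorphism $M_\infty(L)/\mathfrak a\cong M(L)$ of
$R_\infty$-modules.
\item If $L$ is a lattice in $V_\theta$, with $\theta$ possibly scalar, then
$M_\infty(L)$ is a module over $R_\infty^\theta=R^\theta\widehat\otimes B$. It
is either zero or maximal Cohen--Macaulay, and in particular it is $p$-torsion
free.
\item $M_\infty$ is an inverse limit of finite quotients of the framed analogues
of $M$ at auxiliary Taylor--Wiles levels, compatibly with $R^\square$ and with
the operators coming from $\GL_2(K)$.
\end{enumerate}
\end{thm}

For the construction see \cite[\S5]{GK}, and \cite[\S6]{DL} for a version that
retains the action of $\GL_2(K)$. The ring $B$ is a power series ring over a
completed tensor product of local lifting rings at places other than $v$. These
references fix the determinant at $v$. Since $p$ is odd, that condition is
removed by adjoining one variable to the rings and modules, and twisting by the
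universal unramified character. Part (2) uses only a depth count and
local-global compatibility in weight two \cite{Sa,Ki08}. We do not assume
anything about the support of $M_\infty(\sigma)$ for a Serre weight $\sigma$,
which is an additional axiom in \cite{EGS}.

For a subset $J\subset\Sigma$, write $x_J=\prod_{\alpha\in J}x_\alpha$.

\begin{lem}\label{lem:Up}
If $\theta$ is split, then the image of $M_\infty(\cI)$ is
$x_{\Sigma_1}M_\infty(\Ind\bar\theta)$.
\end{lem}

\begin{proof}
The dual of $M(\Ind\theta)$ is the eigenspace $H^\theta$ for $I$. The matrix
$\Pi=\smat{0&1\\p&0}$ gives an isomorphism $H^\theta\to H^{\bar\theta}$. Its
composite with the map $\cI^*:H^{\bar\theta}\to H^\theta$ is
\[
\sum_{b\in k}\smat{[b]&1\\1&0}\smat{0&1\\p&0}
=\sum_{b\in k}\smat{p&[b]\\0&1}=U_p .
\]
The space $H^\theta$ is torsion free, and is rationally spanned by eigenforms.
The local component at $v$ of such a form is the normalised induction of a
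character $\chi_1\otimes\chi_2$, with $\chi_i$ extending $\eta_i$, and $U_p$
acts by $q^{1/2}\chi_1(p)$. By local-global compatibility, this is the
eigenvalue of $p\in K^\times$ on the $\eta_1$-part of the Weil--Deligne
representation. Since $p$ is a norm from $K'$, it is the eigenvalue of
$\varphi^f$ on the lines $\DD_\alpha$ with $\alpha\in\Sigma_1$. By
Theorem~\ref{thm:BK}(2), that is the value of $x_{\Sigma_1}$.

Hence $\cI^*=x_{\Sigma_1}\Pi^{-1}$. The same identity holds at every
Taylor--Wiles level, and so passes to the limit. An unramified twist multiplies
$x_{\Sigma_1}$ by a unit. Thus $M_\infty(\cI)$ is $x_{\Sigma_1}$ times an
isomorphism.
\end{proof}

\subsection{Patched modules of weights and lattices}
Let $\theta$ be any type. If $R^\theta=0$, then all the modules below vanish.

\begin{prop}\label{prop:weights}
If $\alpha\in\Phi$, then $x_\alpha$ kills $M_\infty(\sigma_\Phi)$.
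\end{prop}

\begin{proof}
Suppose first that $\theta$ is split and $\Phi=\Sigma_2$. By exactness,
Corollary~\ref{cor:intertwiner} and Lemma~\ref{lem:Up},
\[
M_\infty(\sigma_{\Sigma_2})\cong
x_{\Sigma_1}\cdot\bigl(M_\infty(\Ind\bar\theta)/\varpi\bigr).
\]
For $\alpha\in\Sigma_2$ the product $x_\alpha x_{\Sigma_1}$ is divisible by $p$,
which proves this case.

In general, put $\sigma=\sigma_\Phi$, and assume that $M_\infty(\sigma)\ne0$.
Then $\sigma$ is not one-dimensional, as otherwise it would be the reduction of
a scalar type, whose deformation ring vanishes by Lemma~\ref{lem:generic}. Nor
does $\sigma$ have dimension $q$. So the character of $T$ on $\sigma^U$ lifts to
a non-scalar split type $\theta'$, and $\sigma$ is the weight attached to
$\theta'$ and the profile $\Sigma_2$.

Let $A$ be an Artinian quotient of the image of $R^\square$ in
$\End(M_\infty(\sigma))$. It is an $\F$-algebra, and it is a quotient of both
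$R^\theta$ and $R^{\theta'}$. Let $D$ be the \'etale $\varphi$-module of the
universal lifting over $A$. By the first case and Lemma~\ref{lem:change} for
$\theta'$, the module $D$ has weight $\sigma$. By Lemma~\ref{lem:change} for
$\theta$, it has a $\theta$-basis with $a_\alpha(0)=0$ for all $\alpha\in\Phi$.
By the uniqueness in Proposition~\ref{prop:ring}(1), these $x_\alpha$ vanish in
$A$. As $A$ was arbitrary, they kill $M_\infty(\sigma)$.
\end{proof}

We regard the patched modules of all lattices in $V_\theta$ as submodules of
$M_\infty(\Lambda)[1/p]$, on which the $x_\alpha$ act invertibly.

\begin{thm}\label{thm:main}
For all profiles $\Phi$ and $\Psi$ we have
\[
p^{d(\Phi,\Psi)/2}M_\infty(L_\Psi)=x_{\Phi\setminus\Psi}M_\infty(L_\Phi).
\]
\end{thm}

\begin{proof}
By induction on $d(\Phi,\Psi)$, we may assume that $\Psi=\Phi^\alpha$. Put
$P=M_\infty(L_\Phi/L_{\Phi,\alpha})$. By Propositions~\ref{prop:lattices}(2)
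and~\ref{prop:weights}, $P$ is killed by $p$ and by some power $x_\alpha^n$.

Put $s=x_\alpha+x_\ab$. By Proposition~\ref{prop:ring}(2), either $s$ is a unit,
or $\varpi,s$ is a regular sequence in $R^\theta$, and so in $R^\theta_\infty$.
By the Cohen--Macaulay property, $s$ acts injectively on
$M_\infty(\Lambda)/\varpi$. This module is the direct sum of the patched modules
of the weights in the type, and $P$ is a successive extension of such modules.
So $s$ acts injectively on $P$. Since $x_\alpha x_\ab P=0$, we have
$s^nx_\alpha P=x_\alpha^{n+1}P=0$. Hence $x_\alpha P=0$.

We conclude as in \cite[\S8.1]{EGS}. What we have shown, applied to
$(\Phi,\alpha)$ and to $(\Psi,\ab)$, is that
\[
x_\alpha M_\infty(L_\Phi)\subset p^{1/2}M_\infty(L_\Psi),\qquad
x_\ab M_\infty(L_\Psi)\subset p^{1/2}M_\infty(L_\Phi).
\]
Multiplying the second inclusion by $x_\alpha/p^{1/2}$ gives the reverse of the
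first.
\end{proof}

\begin{cor}\label{cor:quotient}
The $R_\infty^\theta$-modules $M_\infty(L_\Phi)$ are all isomorphic, and
\[
M_\infty(\sigma_\Phi)\cong
M_\infty(L_\Phi)/(\varpi,\ x_\alpha:\alpha\in\Phi)M_\infty(L_\Phi).
\]
If $M(\Lambda)\neq0$, then $M(\sigma_\Phi)\ne0$ if and only if no $x_\alpha$
with $\alpha\in\Phi$ is a unit. There are $2^{|\cJ|}$ such profiles.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:main}. That theorem also
gives $M_\infty(L_{\Phi,\alpha})=x_\alpha M_\infty(L_\Phi)$, so the displayed
isomorphism follows from Proposition~\ref{prop:lattices}(2). The rest follows
from Nakayama's lemma, and from the fact that $x_\alpha$ and $x_\ab$ are never
both units.
\end{proof}

\section{Breuil's lattice conjecture}\label{sec:breuil}

Theorem~\ref{ithm:B} is the specialisation of Theorem~\ref{thm:main} at a system
of Hecke eigenvalues.

\subsection{The lattice in a Hecke eigenspace}
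Keep the hypotheses of Section~\ref{ss:global}. Let $\lambda:\T\to\cO$ be a
system of eigenvalues, and let $\rho:G_K\to\GL_2(\cO)$ be the restriction of its
Galois representation. Let $\theta$ be a type, and suppose given a
$\GL_2(\cO_K)$-equivariant embedding $i:V_\theta\to H[\lambda]\otimes E$. Then
$\rho$ is of type $\theta$. Put $V^\circ=i^{-1}(H)$.

Fix any $\Psi\in\cP$. For each $\Phi\in\cP$ let $V_\Phi^\circ$ be a lattice with
cosocle $\sigma_\Phi$, scaled so that $V_\Psi^\circ$ is a saturated sublattice
of $V_\Phi^\circ$.

\begin{thm}\label{thm:lattice}
The lattice $V^\circ$ is homothetic to
\[
\sum_{\Phi\in\cP}\Bigl(\prod_{\alpha\in\Phi\setminus\Psi}x_\alpha(\rho)\Bigr)
V^\circ_\Phi .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:lattices}(3) we may take
$V^\circ_\Phi=p^{-d(\Phi,\Psi)/2}L_\Phi$. Indeed, this contains $L_\Psi$ by the
triangle inequality, and the two agree in the summand of profile $\Psi$.
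Theorem~\ref{thm:main} then reads
\[
M_\infty(V^\circ_\Psi)=x_{\Phi\setminus\Psi}M_\infty(V^\circ_\Phi).
\]

By Theorem~\ref{thm:patching}(1), the embedding $i$ corresponds to a non-zero
linear form $\ell:M_\infty(\Lambda)[1/p]\to E$ on which $R_\infty$ acts through
$\lambda$. A lattice $L$ is contained in $V^\circ$ if and only if
$\ell(M_\infty(L))\subset\cO$. So it is saturated in $V^\circ$ if and only if
$\ell(M_\infty(L))=\cO$. Rescale $i$ so that this holds for $V^\circ_\Psi$. By
the displayed equality it then holds for
$x_{\Phi\setminus\Psi}(\rho)V^\circ_\Phi$, for every $\Phi\in\cP$. Now apply
Proposition~\ref{prop:lattices}(3).
\end{proof}

\begin{rem}\label{rem:compare}
To recover the usual notation, fix $\alpha_0\in\Sigma$, lying in $\Sigma_1$ in
the split case. Attach to $\Phi$ the set
$J=\{0\le j<f:\alpha_0^{p^j}\in\Phi\}$. The entries of $\partial\vt$ at the
$\alpha_0^{p^j}$ are the digits $c_j$ of \cite[\S\S3.2--3.3]{EGS}, and
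\eqref{eq:weight} is the weight labelled there by $J$. For split $\theta$ and
$\Psi=\Sigma_2$, which corresponds to $J=\varnothing$,
Theorem~\ref{thm:lattice} is \cite[Conj.~1.2]{Br14}. For a regular cuspidal
type, with $\Psi$ corresponding to $J_{\mathrm{base}}$, it is the formula of
\cite[\S8.2]{EGS}. The names of the inertial eigenspaces of $\DD$ vary with the
conventions on duals; ours are those for which $x_{\Sigma_1}$ is the eigenvalue
of $U_p$ on $H^\theta$.

Above an embedding outside $\cJ$, the two parameters are $1$ and $p$ up to
units. In \cite{EGS} these embeddings, and the choice between $1$ and $p$, are
described by means of the predicted Serre weights of $\rhobar$.
Corollary~\ref{cor:quotient} gives the same description in terms of the modular
weights, and the two sets of weights agree by \cite{GK,GLS}.
\end{rem}

\begin{rem}
Theorem~\ref{thm:lattice} includes the irregular cuspidal types, those for which
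each entry of $\partial\vt$ is $0$ or $p-1$. For these types \cite{EGS} states
the result differently: $V^\circ/\varpi$ has as its socle the unique modular
weight in the type. This also follows from our results. In each pair there is an
$\alpha$ with $p\vt_{\alpha^+}=\vt_\alpha$. Lemma~\ref{lem:generic} gives
$\ord\varphi(m_{\alpha^+})<\vt_\alpha/2$, which forces $a_\alpha$ to be a unit.
So $\cJ$ is empty, and by Corollary~\ref{cor:quotient} exactly one $\sigma_\Phi$
embeds in $H/\varpi$. Since $V^\circ/\varpi$ embeds in $H/\varpi$, its socle is
this weight.
\end{rem}

\section{Freeness and multiplicity one}\label{sec:free}

In this section we deduce Theorem~\ref{ithm:A} from
Corollary~\ref{cor:quotient}.

\subsection{Freeness of patched modules}
We now allow $\T$ and $\m$ to involve finitely many further Hecke operators at
bad places other than $v$, as in \cite[\S3.3]{BD}. This changes only the local
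lifting rings that make up $B$. Call the data away from $v$ \emph{minimal} if
\begin{enumerate}
\item[(a)] those lifting rings are formally smooth, so that $B$ is a power
series ring over $\cO$; and
\item[(b)] for every $\lambda$ and every type $\theta$, the space
$\Hom_{\GL_2(\cO_K)}(V_\theta,H[\lambda]\otimes E)$ has dimension at most one.
\end{enumerate}

\begin{thm}\label{thm:free}
For minimal data, each $M_\infty(L_\Phi)$ is either zero or free of rank one
over $R_\infty^\theta$.
\end{thm}

\begin{proof}
Assume that the module is non-zero. By Corollary~\ref{cor:quotient} we may
choose $\Phi$ so that no $x_\alpha$ with $\alpha\in\Phi$ is a unit. Put
$\p=(\varpi,\ x_\alpha:\alpha\in\Phi)$. By (a) and
Proposition~\ref{prop:ring}(2), $R_\infty^\theta$ is a domain,
$R_\infty^\theta/\p$ is regular of dimension one less, and
$(R_\infty^\theta)_\p$ is a discrete valuation ring with uniformiser $\varpi$.

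The module $M_\infty(L_\Phi)/\p\cong M_\infty(\sigma_\Phi)$ is a direct summand
of $M_\infty(\Lambda)/\varpi$. It is therefore maximal Cohen--Macaulay over
$R_\infty^\theta/\p$. By the Auslander--Buchsbaum formula it is free, of rank
$r$ say. By Nakayama's lemma, $M_\infty(L_\Phi)$ is generated by $r$ elements.
Its localisation at $\p$ is torsion free, and so is free of rank $r$. A module
of rank $r$ over a domain that is generated by $r$ elements is free. Finally,
specialising at any $\lambda$ that occurs in $M(L_\Phi)$ and using (b), we find
that $r=1$.
\end{proof}

\subsection{Demb\'el\'e's conjecture}\label{ss:dembele}
The level at which \cite[\S10.2]{EGS} proves the conjecture is minimal in our
sense. There $\rbar$ is assumed to be generic at all places above $p$, and
non-scalar at the finite places where the quaternion algebra ramifies. The data
are those of \cite[\S3.3]{BD}, with one addition. For the data of \cite{BD},
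formal smoothness is \cite[Lem.~3.4.1]{BD}, and they cut out at most a line in
each local component away from $v$, as in \cite[Prop.~3.5.1]{BD}. Since a tame
type occurs at most once in an irreducible smooth representation, this gives
(b).

The addition concerns the places $w\mid p$, $w\neq v$, at which $\rbar$ is
irreducible. There one takes a lattice in a tame type having just one predicted
Serre weight among its constituents. This preserves (b). For (a) we may assume
that $H\ne0$. Modular weights are predicted \cite{GK,GLS}, so
Corollary~\ref{cor:quotient}, applied at $w$, shows that the set $\cJ$ of this
type is empty. Its lifting ring is then formally smooth by
Proposition~\ref{prop:ring}.

\begin{thm}\label{thm:dembele}
Under the hypotheses of Section~\textup{\ref{ss:global}}, and for minimal data,
every character $\chi:I\to\F^\times$ satisfies
\[
\dim_\F\Hom_I\bigl(\chi,(H/\varpi)[\m]\bigr)\le1 .
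\]
\end{thm}

\begin{proof}
Let $\theta$ be the Teichm\"uller lift of $\chi$. We may assume that its central
character is $\psi$. By Frobenius reciprocity, the space in question is dual to
\[
M(\Ind\theta)/\m=M_\infty(\Ind\theta)/\m_{R_\infty}.
\]
If $\theta$ is not scalar, then $\Ind\theta\cong L_{\Sigma_2}$, and the result
follows from Theorem~\ref{thm:free}.

Suppose that $\theta$ is scalar and that $M(\Ind\theta)\ne0$. Then some
eigenform in $H$ has as its local component at $v$ a tame twist of either an
unramified principal series or the Steinberg representation. In the first case
$\rhobar$ has a lift of scalar type, contrary to Lemma~\ref{lem:generic}. In the
second case $\rhobar$ is reducible, and the ratio of its two characters is the
mod $p$ cyclotomic character or its inverse. The digits in
Definition~\ref{def:generic} are then all $1$ or all $p-2$, contrary to
genericity. So the space vanishes when $\theta$ is scalar.
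\end{proof}

\begin{thebibliography}{LLHLM20}

\bibitem[BBH+23]{BBH}
R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and
H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$},
arXiv:2309.13665.

\bibitem[Bre02]{Br02}
C.~Breuil, \emph{Integral $p$-adic Hodge theory}, Algebraic geometry 2000,
Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 51--80.

\bibitem[Bre14]{Br14}
C.~Breuil, \emph{Sur un probl\`eme de compatibilit\'e local-global modulo $p$
pour $\GL_2$}, with an appendix by L.~Demb\'el\'e, J. Reine Angew. Math.
\textbf{692} (2014), 1--76.

\bibitem[BD14]{BD}
C.~Breuil and F.~Diamond, \emph{Formes modulaires de Hilbert modulo $p$ et
valeurs d'extensions entre caract\`eres galoisiens}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{47} (2014), 905--974.

\bibitem[BM14]{BM}
C.~Breuil and A.~M\'ezard, \emph{Multiplicit\'es modulaires raffin\'ees}, Bull.
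Soc. Math. France \textbf{142} (2014), 127--175.

\bibitem[BP12]{BP}
C.~Breuil and V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$ Langlands
correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[Bum97]{Bump}
D.~Bump, \emph{Automorphic forms and representations}, Cambridge University
Press, 1997.

\bibitem[CEGS22]{CEGS}
A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Local geometry of moduli
stacks of two-dimensional Galois representations}, arXiv preprint, 2022.

\bibitem[CL18]{CL}
A.~Caraiani and B.~Levin, \emph{Kisin modules with descent data and parahoric
local models}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 181--213.

\bibitem[Cha25]{Chan}
H.~Chan, \emph{On Breuil's lattice conjecture for $\GL_2$}, arXiv:2512.00178.

\bibitem[Dia97]{Di97}
F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent.
Math. \textbf{128} (1997), 379--391.

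\bibitem[Dia07]{Di07}
F.~Diamond, \emph{A correspondence between representations of local Galois
groups and Lie-type groups}, $L$-functions and Galois representations, London
Math. Soc. Lecture Note Ser. \textbf{320} (2007), 187--206.

\bibitem[DL21]{DL}
A.~Dotto and D.~Le, \emph{Diagrams in the mod $p$ cohomology of Shimura curves},
Compos. Math. \textbf{157} (2021), 1653--1723.

\bibitem[EGH13]{EGH}
M.~Emerton, T.~Gee and F.~Herzig, \emph{Weight cycling and Serre-type
conjectures for unitary groups}, Duke Math. J. \textbf{162} (2013), 1649--1722.

\bibitem[EGS15]{EGS}
M.~Emerton, T.~Gee and D.~Savitt, \emph{Lattices in the cohomology of Shimura
curves}, Invent. Math. \textbf{200} (2015), 1--96; arXiv:1305.1594.

\bibitem[GK14]{GK}
T.~Gee and M.~Kisin, \emph{The Breuil--M\'ezard conjecture for potentially
Barsotti--Tate representations}, Forum Math. Pi \textbf{2} (2014), e1.

\bibitem[GLS14]{GLS}
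T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for
unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem[Kis06]{Ki06}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic
geometry and number theory, Progr. Math. \textbf{253} (2006), 459--496.

\bibitem[Kis08]{Ki08}
M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc.
\textbf{21} (2008), 513--546.

\bibitem[Le18]{Le}
D.~Le, \emph{Lattices in the cohomology of $U(3)$ arithmetic manifolds}, Math.
Ann. \textbf{372} (2018), 55--89.

\bibitem[LLHLM18]{LLHLM18}
D.~Le, B.~V. Le~Hung, B.~Levin and S.~Morra, \emph{Potentially crystalline
deformation rings and Serre weight conjectures: shapes and shadows}, Invent.
Math. \textbf{212} (2018), 1--107.

\bibitem[LLHLM20]{LLHLM20}
D.~Le, B.~V. Le~Hung, B.~Levin and S.~Morra, \emph{Serre weights and Breuil's
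lattice conjecture in dimension three}, Forum Math. Pi \textbf{8} (2020), e5.

\bibitem[Neb00]{Ne}
G.~Nebe, \emph{The group ring of $\mathrm{SL}_2(p^f)$ over $p$-adic integers for
$p$ odd}, J. Algebra \textbf{230} (2000), 424--454.

\bibitem[Ple83]{Pl}
W.~Plesken, \emph{Group rings of finite groups over $p$-adic integers}, Lecture
Notes in Math. \textbf{1026}, Springer, 1983.

\bibitem[Ray74]{Ra}
M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math.
France \textbf{102} (1974), 241--280.

\bibitem[Sai09]{Sa}
T.~Saito, \emph{Hilbert modular forms and $p$-adic Hodge theory}, Compos. Math.
\textbf{145} (2009), 1081--1113.

\end{thebibliography}

\end{document}
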